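\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{f_{\mathrm{a}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The well/ill-posedness threshold for Boltzmann]{A short proof of the well/ill-posedness threshold for the Boltzmann equation with constant collision kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary, self-contained proof of the theorem of X.~Chen and Holmer that the 3D Boltzmann equation with constant collision kernel is locally well-posed in $L_v^{2,s}H_x^s$ for $s>1$ and ill-posed for $\frac12<s<1$. Both halves come from one bilinear estimate, proved by Plancherel and Cauchy--Schwarz. The ill-posedness is obtained from a single family of nonnegative solutions, which serves for all $0\le s\le 1$, including the endpoint $s=1$.
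\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann equation models a dilute gas whose particles move freely between binary collisions. A basic question is how much control of the initial datum is needed for the solution to depend on it in a stable way. In the $L^2$-based Sobolev scale, T.~Chen, Denlinger, and Pavlovi\'c \cite{CDP1,CDP2} used dispersive methods to prove local well-posedness with more than one spatial derivative and more than one velocity weight. X.~Chen and Holmer \cite{CH} then showed that for the constant kernel the index $1$ cannot be lowered, although scaling suggests $\frac12$. Their result has been extended to soft potentials \cite{CSZ1}, to hard spheres \cite{CGSZ}, and to perturbations of a Maxwellian \cite{CSZ2}.

These ill-posedness proofs follow a common plan. A family of tubes, indexed by a lattice on the sphere, converges on a slow packet and damps it through the loss term. This ansatz is corrected to an exact solution in a specially designed norm, and the main work is to bound in that norm the collisions among the tubes. The purpose of this paper is to prove the theorem of \cite{CH} without that work. We keep the damping mechanism, but choose an ansatz that the ordinary well-posedness theory can correct.

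The equation, for real-valued $f(t,x,v)$ with $x,v\in\R^3$, is
\begin{equation}\label{E:boltz}
Df:=\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad Q=Q^+-Q^-,
\end{equation}
where the gain and loss terms are
\[
Q^+(f,g)=\int_{\Sp}\int_{\R^3}f(v^*)g(u^*)\,du\,d\omega,\qquad
Q^-(f,g)=4\pi f(v)\int_{\R^3}g(u)\,du,
\]
and $v^*=v-[\omega\cdot(v-u)]\omega$, $u^*=u+[\omega\cdot(v-u)]\omega$. For fixed $\omega$, the map $(v,u)\mapsto(v^*,u^*)$ is orthogonal on $\R^6$ and preserves $|u-v|$.

Let $H^{k,r}=L_v^{2,r}H_x^k$ be the space with norm
\[
\|f\|_{k,r}=\|\jb{v}^r\jb{\nabla_x}^kf\|_{L^2_{x,v}},\qquad \jb{v}=(1+|v|^2)^{1/2}.
\]
The free flow $S(t)\phi=\phi(x-tv,v)$ is unitary on $H^{k,r}$. The Fourier restriction norm is
\[
\|f\|_{X_{s,b}}=\|S(-t)f(t)\|_{H^b_t(\R;H^{s,s})},
\]
and $X_{s,b}(I)$ is the space of restrictions to a time interval $I$. Fix any $b\in(\frac12,1]$. We use the notions of solution and well-posedness from \cite{CH}.

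\begin{definition}\label{D:wp}
A \emph{strong $H^{s,s}$ solution} on $I$ is a function $f\in X_{s,b}(I)$ for which the two sides of \eqref{E:boltz} belong to $X_{s,b-1}(I)$ and agree. The equation is \emph{locally well-posed} in $H^{s,s}$ if for every $R>0$ there is $T>0$ with the following properties.
\begin{enumerate}
\item[(a)] Every $f_0$ with $\|f_0\|_{s,s}\le R$ is the datum of a strong solution on $[-T,T]$, which is nonnegative for $t\ge0$ if $f_0\ge0$.\footnote{The restriction to $t\geq0$ is not written in \cite{CH}, but it is necessary. If a smooth $f_0\ge0$ vanishes on an open set where $Q^+(f_0,f_0)>0$, then $\partial_tf(0)>0$ there, so $f$ takes negative values for small $t<0$.}
\item[(b)] Strong solutions on $[-T,T]$ with the same datum coincide.
\item[(c)] The map $f_0\mapsto f$ is uniformly continuous from this ball into $C([-T,T];H^{s,s})$.
\end{enumerate}
\end{definition}

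\begin{theorem}[Main Theorem]\label{T:main}
\textup{(1)} For $s>1$, equation \eqref{E:boltz} is locally well-posed in $H^{s,s}$, with a Lipschitz solution map.

\noindent\textup{(2)} For $0\le s\le1$, it is ill-posed in $H^{s,s}$. More precisely, let $t_0\in\R$ and $\delta>0$.
\begin{enumerate}
\item[2a)] For $M\gg1$ there are times $t_0^M<t_0$, with $t_0^M\nearrow t_0$, and nonnegative strong solutions $f^M,g^M$ on $[t_0^M,t_0]$ such that $\|f^M(t_0^M)\|_{s,s}\sim\|g^M(t_0^M)\|_{s,s}\sim1$ and
\[
\|f^M(t_0^M)-g^M(t_0^M)\|_{s,s}\le\frac1{\ln M},\qquad \|f^M(t_0)-g^M(t_0)\|_{s,s}\sim1.
\]
\item[2b)] For $M\gg1$ there are $T_0<t_0$, as close to $t_0$ as desired, and a nonnegative strong solution $f_M$ on $[T_0,t_0]$ such that
\[
\|f_M(T_0)\|_{s,s}\sim\frac{M^\delta}{\ln M},\qquad \|f_M(t_0)\|_{s,s}\sim\frac1{\ln M}.
\]
\end{enumerate}
\end{theorem}

The main theorem of \cite{CH} consists of part (1), which goes back to \cite{CDP1,CDP2}, and part (2) for $\frac12<s<1$. Statement 2a) for $0\le s<1$ is in \cite{CSZ1,CGSZ}. The endpoint $s=1$ is not covered by these works and appears to be new.

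Everything rests on the following estimate. We keep track of how its constant blows up as $r\to1$.

\begin{theorem}[bilinear estimate]\label{T:bilinear}
Let $k>1$ and $1<r\le r_0$. Then
\[
\|Q^\pm(S(t)\phi,S(t)\psi)\|_{L^2_t(\R;H^{k,r})}\le B\|\phi\|_{k,r}\|\psi\|_{k,r},\qquad B=\frac{C(k,r_0)}{\sqrt{r-1}}.
\]
\end{theorem}

Part (2) is a consequence of the next result. It says that a perturbation which is small in $H^{2,1}$ can damp a given smooth datum by any prescribed factor in an arbitrarily short time.

\begin{theorem}[fast damping]\label{T:damping}
Let $0\le h_0\in C_c^\infty(\R^6)$, $L\ge0$, and $\kappa>0$. For every sufficiently small $T>0$ there is a solution $f\ge0$ of \eqref{E:boltz} on $[0,T]$, strong in $H^{s,s}$ for all $0\le s\le1$, such that
\[
\sup_{0\le t\le T}\|f(t)-e^{-Lt/T}h_0\|_{2,1}\le\kappa.
\]
\end{theorem}

The simplification has three sources. First, we concentrate on the velocity weight. The tubes have unit width and very high speed, so $x$-derivatives cost nothing and the slow packet is a fixed function. Second, the sum over a lattice is replaced by one cutoff in the conserved quantity $x\times v/|v|$. The density of the tubes is then exactly constant on the packet. Third, the speeds are spread over many scales up to $N$, and we take $r=1+1/\ln N$. The ansatz then saturates Theorem \ref{T:bilinear}, so the damping time is a bounded multiple of the lifespan given by the local theory. No auxiliary norm is needed, and all errors are estimated at a fixed time.

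\subsection{Organization of the Paper}

We prove Theorem \ref{T:bilinear} for the loss term in \S\ref{S:loss} and for the gain term in \S\ref{S:gain}. The use of Plancherel and a weighted Cauchy--Schwarz inequality follows the method of Klainerman and Machedon \cite{KM}, brought to the Boltzmann equation in \cite{CDP1}. Freezing two velocities and integrating along their difference is also the basis of the bilinear estimates in \cite{HLPZ,Ni}. We need no Strichartz estimates, Littlewood--Paley theory, or convolution inequalities for $Q^+$.

Well-posedness is proved in \S\ref{S:wp}. The sign of the solution comes from the classical device of treating the loss term implicitly; compare \cite{KS}. Ill-posedness is proved in \S\ref{S:ip}. The splitting into free tubes and a damped packet, and the correction in short time steps, are ideas of \cite{CH}. As in \cite{CGSZ}, we solve forward in time. No result of the cited papers is used in the proofs.

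\section{Loss term bilinear estimate}\label{S:loss}

In this section and the next, implicit constants depend only on $k$ and $r_0$. We first treat the variables $(t,x)$, in a way that serves for both terms.

\subsection{Two fixed velocities}

\begin{lemma}\label{L:two}
For $k>1$, $\phi,\psi\in H^k(\R^3)$, and $u\ne v$,
\[
\int_\R\|\phi(\cdot-tv)\,\psi(\cdot-tu)\|_{H^k}^2\,dt\lesssim\frac{\|\phi\|_{H^k}^2\|\psi\|_{H^k}^2}{|u-v|}.
\]
\end{lemma}

\begin{proof}
After translating $x$ by $tv$, rotating, and rescaling $t$, we may assume $v=0$ and $u=e_1$. The rescaling produces the factor $|u-v|^{-1}$. The Fourier transform of the product is a constant times $\int e^{-it\zeta_1}\hat\phi(\eta-\zeta)\hat\psi(\zeta)\,d\zeta$. Write $\zeta=(\zeta_1,\zeta')$. By Plancherel in $t$, the left side is a constant times
\[
\int_{\R^3}\int_\R\Big|\int_{\R^2}\jb{\eta}^k\hat\phi(\eta-\zeta)\hat\psi(\zeta)\,d\zeta'\Big|^2d\zeta_1\,d\eta.
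\]
Cauchy--Schwarz in $\zeta'$ finishes the proof, since $2k>2$ gives
\[
\int_{\R^2}\frac{\jb{\eta}^{2k}\,d\zeta'}{\jb{\eta-\zeta}^{2k}\jb{\zeta}^{2k}}\lesssim\int_{\R^2}\big(\jb{\zeta'}^{-2k}+\jb{\eta'-\zeta'}^{-2k}\big)\,d\zeta'\lesssim1.\qedhere
\]
\end{proof}

\subsection{Reduction to a velocity integral}

Let $(v',u')$ stand for $(v^*,u^*)$ in the case of $Q^+$ and for $(v,u)$ in the case of $Q^-$. Thus $Q^\pm(f,g)=\iint f(v')g(u')\,du\,d\omega$. Set
\[
K^\pm(v)=\int_{\Sp}\int_{\R^3}\frac{\jb{v}^{2r}}{|u-v|\,\jb{v'}^{2r}\jb{u'}^{2r}}\,du\,d\omega,
\]
and put $\Phi(v)=\jb{v}^r\|\phi(\cdot,v)\|_{H^k}$ and $\Psi(v)=\jb{v}^r\|\psi(\cdot,v)\|_{H^k}$. By Minkowski's inequality, Lemma \ref{L:two}, and Cauchy--Schwarz, for each $v$,
\begin{align*}
\jb{v}^{2r}\|Q^\pm(S(t)\phi,S(t)\psi)\|_{L^2_tH^k_x}^2
&\lesssim\Big(\iint\frac{\jb{v}^r\,\Phi(v')\Psi(u')}{|u-v|^{1/2}\jb{v'}^r\jb{u'}^r}\,du\,d\omega\Big)^2\\
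&\le K^\pm(v)\iint\Phi(v')^2\Psi(u')^2\,du\,d\omega.
\end{align*}
The last double integral, integrated in $v$, equals $4\pi\|\phi\|_{k,r}^2\|\psi\|_{k,r}^2$, because $(v,u)\mapsto(v',u')$ is orthogonal. Theorem \ref{T:bilinear}, and with it the almost everywhere absolute convergence of the collision integrals, therefore follows from
\begin{equation}\label{E:K}
\sup_vK^\pm(v)\lesssim\frac1{r-1}.
\end{equation}

If $F,G\ge0$ are radial and nonincreasing on $\R^d$, then $F(y-z)G(y)\le(FG)(y)+(FG)(y-z)$, as one sees by comparing $|y|$ with $|y-z|$. Hence
\begin{equation}\label{E:center}
\int F(y-z)G(y)\,dy\le2\int F(y)G(y)\,dy.
\end{equation}
This proves \eqref{E:K} for the loss term:
\[
K^-(v)=4\pi\int_{\R^3}\frac{du}{|u-v|\jb{u}^{2r}}\lesssim\int_0^\infty\frac{y\,dy}{(1+y^2)^r}=\frac1{2(r-1)}.
\]

\section{Gain term bilinear estimate}\label{S:gain}

It remains to prove \eqref{E:K} for $K^+$. For fixed $\omega$, decompose the velocities along $\omega$ and $\omega^\perp$. A collision exchanges the components along $\omega$:
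\begin{equation}\label{E:coords}
v=p\omega+z,\quad u=q\omega+w,\qquad v^*=q\omega+z,\quad u^*=p\omega+w,\qquad z,w\in\omega^\perp.
\end{equation}
Here $du=dq\,dw$, $|p|=|v\cdot\omega|$, and $|z|=|v\times\omega|$. After using $|u-v|\ge|w-z|$, the $u$ integral factors into
\[
\int_\R\frac{dq}{(\jb{z}^2+q^2)^r}\lesssim\jb{z}^{1-2r}
\]
and, by \eqref{E:center} in the plane,
\[
\int_{\omega^\perp}\frac{dw}{|w-z|\,(\jb{p}^2+|w|^2)^r}\lesssim\int_0^\infty\frac{dy}{(\jb{p}^2+y^2)^r}\lesssim\jb{p}^{1-2r}.
\]
One of $\jb{p}$, $\jb{z}$ is at least $\jb{v}/\sqrt2$, so
\[
K^+(v)\lesssim\jb{v}^{2r}\int_{\Sp}\jb{p}^{1-2r}\jb{z}^{1-2r}\,d\omega\lesssim\jb{v}\int_{\Sp}\big(\jb{p}^{1-2r}+\jb{z}^{1-2r}\big)\,d\omega.
\]
This is bounded for $|v|\le1$. For $|v|\ge1$, use spherical coordinates with axis $v$, in which $|p|=|v||\cos\theta|$, $|z|=|v|\sin\theta$, and $d\omega\le d\theta\,d\varphi$. By symmetry in $\theta$,
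\[
K^+(v)\lesssim|v|\int_0^{\pi/2}\jb{|v|\sin\theta}^{1-2r}\,d\theta\lesssim\int_0^\infty\jb{y}^{1-2r}\,dy\lesssim\frac1{r-1}.
\]
Theorem \ref{T:bilinear} is proved.

\section{Well-posedness}\label{S:wp}

Fix $k,r>1$, let $B$ be the constant of Theorem \ref{T:bilinear}, and write $H=H^{k,r}$. For a compact interval $I$ with a base point $t_0\in I$, let $Y(I)$ be the Banach space of functions
\begin{equation}\label{E:duhamel}
f(t)=S(t-t_0)f(t_0)+\int_{t_0}^tS(t-t')Df(t')\,dt'
\end{equation}
with finite norm $\|f\|_Y=\|f(t_0)\|_H+\|Df\|_{L^1(I;H)}$. Such functions are continuous in $H$, and $\|f(t)\|_H\le\|f\|_Y$. The base point affects the norm by at most a factor of $2$.

We use the standard transfer principle. Suppose $f(t)=\int c(t,\alpha)S(t)\phi_\alpha\,d\mu(\alpha)$ with $|c|\le1$, and call $\int\|\phi_\alpha\|_H\,d\mu$ the size of this superposition. By Minkowski's inequality, Theorem \ref{T:bilinear} extends to two such superpositions, with their sizes on the right side. Formula \eqref{E:duhamel} is a superposition of size $\|f\|_Y$, so
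\begin{equation}\label{E:Y}
\|Q^\pm(f,g)\|_{L^1(I;H)}\le|I|^{1/2}\|Q^\pm(f,g)\|_{L^2(I;H)}\le B|I|^{1/2}\|f\|_Y\|g\|_Y.
\end{equation}

\begin{proposition}[local theory]\label{P:local}
Let $R>0$ and $|I|\le(16BR)^{-2}$.
\begin{enumerate}
\item[(i)] If $\|f_0\|_H\le R$, then \eqref{E:boltz} has a solution with $f(t_0)=f_0$ and $\|f\|_Y\le2R$. If $f_0\ge0$, then $f(t)\ge0$ for $t\ge t_0$.
\item[(ii)] If $\|f\|_Y,\|g\|_Y\le2R$, $Df=Q(f,f)$, and $Dg=Q(g,g)+E$, then
\[
\|f-g\|_Y\le2\|f(t_0)-g(t_0)\|_H+2\|E\|_{L^1(I;H)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{E:Y}, each of $Q^\pm:Y\times Y\to L^1(I;H)$ has norm at most $1/(16R)$. In (ii) this gives $\|Q(f,f)-Q(g,g)\|_{L^1(I;H)}\le\frac12\|f-g\|_Y$, and the claim follows.

For (i), let $\mathcal B$ be the closed ball of radius $2R$ in $Y(I)$, and define
\[
\Lambda(h,g)=S(t-t_0)f_0+\int_{t_0}^tS(t-t')\big[Q^+(g,g)-Q^-(h,g)\big](t')\,dt'.
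\]
Then $\Lambda$ maps $\mathcal B\times\mathcal B$ into $\mathcal B$, and
\[
\|\Lambda(h_1,g_1)-\Lambda(h_2,g_2)\|_Y\le\tfrac18\|h_1-h_2\|_Y+\tfrac38\|g_1-g_2\|_Y.
\]
So for each $g\in\mathcal B$ the equation $h=\Lambda(h,g)$ has a unique solution $h=\Gamma g\in\mathcal B$, and $\Gamma$ is a contraction with constant $\frac37$. Its fixed point $f=\lim_n\Gamma^n0$ solves \eqref{E:boltz}.

Suppose $f_0\ge0$ and $g(t)\ge0$ for $t\ge t_0$. For almost every $(x,v)$, the function $y(t)=(\Gamma g)(t,x+(t-t_0)v,v)$ is absolutely continuous, and $y'=Q^+(g,g)-4\pi y\int g\,du$ along this line. Thus $y(t_0)\ge0$, and for almost every $t\geq t_0$ with $y(t)<0$ we have $y'(t)\ge0$. Hence $y\ge0$ for $t\ge t_0$. All the iterates $\Gamma^n0$, and their limit, are therefore nonnegative for $t\ge t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Take $k=r=s$, $t_0=0$, and $I=[-T,T]$ with $2T=(16BR)^{-2}$. The solution from Proposition \ref{P:local} has $Df=Q(f,f)\in L^2(I;H)$ by \eqref{E:Y}. Hence $S(-t)f\in H^1(I;H)$, so $f\in X_{s,1}(I)$ is a strong solution. This proves (a), and Proposition \ref{P:local}(ii) gives (c) with Lipschitz constant $2$.

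For (b), let $f$ be any strong solution. Fourier inversion in $t$, applied to an extension of $S(-t)f(t)$, writes $f$ as a superposition with $c=e^{it\alpha}$. Its size is finite by Cauchy--Schwarz, since $b>\frac12$. Therefore $Df=Q(f,f)\in L^2(I;H)$, and $f\in Y(I)$. Two solutions in $Y(I)$ that agree at one time agree near that time, by Proposition \ref{P:local}(ii) with a large $R$ and a short interval. By continuity and connectedness they agree on $I$.
\end{proof}

\section{Ill-posedness}\label{S:ip}

We prove Theorem \ref{T:damping} and then deduce Theorem \ref{T:main}(2). Fix $h_0$ and $L$, and choose $\rho\ge1$ so that $h_0$ is supported in $\{|x|\le\rho,\ |v|\le\rho\}$. Until the end of the proof of Theorem \ref{T:damping}, implicit constants depend only on $h_0$ and $L$.

\subsection{Motivating calculation}

Assign to each large velocity $v$ a tube parallel to $v$, of unit width, length $T|v|$, and amplitude $a(v)$. Under free transport the tubes can all cover the origin during $[0,T]$, and there they damp slow particles at the rate $4\pi\int a\,dv$. The square of their $H^{2,1}$ norm is about $T\int a^2|v|^3\,dv$. For $a=|v|^{-3}$ both integrals diverge logarithmically. The first is linear in $a$ and the second is quadratic, so a small multiple of $|v|^{-3}$, spread over enough scales, gives a large rate at a small cost in norm.

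\subsection{Precise formulation}

For $0<\eps,T\le1$, put
\[
N=\exp\Big(\frac1{\eps^2T}\Big),\qquad r=1+\frac1{\ln N}=1+\eps^2T,\qquad H=H^{2,r}.
\]
We will fix $\eps$ and then take $T$ small, so we may assume $N\ge\rho$ and $TN^{5/6}\ge1$. The choice of $r$, together with Theorem \ref{T:bilinear} for $k=r_0=2$, gives
\begin{equation}\label{E:r}
B^2T\lesssim\eps^{-2},\qquad\text{and}\qquad\jb{v}^r\lesssim\jb{v}\quad\text{for }|v|\le2N.
\end{equation}
Let
\[
a(v)=\frac{3L}{8\pi^2}\,\frac{\eps^2}{|v|^3}\,\one_{\{N^{5/6}\le|v|\le N\}},\qquad\text{so that}\qquad4\pi\int a\,dv=L\eps^2\ln N=\frac LT.
\]
Fix $0\le\chi\in C_c^\infty(\R^3)$ equal to $1$ on the ball of radius $3\rho$. For $0\le t\le T$, the approximate solution is $\fa=g+h\ge0$, where
\[
g(t,x,v)=a(v)\,\chi\Big(\frac{x\times v}{|v|}\Big)\,\chi\Big(\frac{x-tv}{T|v|}\Big),\qquad h(t)=e^{-Lt/T}S(t)h_0.
\]

Since $x\times v=(x-tv)\times v$, we have $Dg=0$. The packet $h$ is supported in $|x|\le2\rho$. There both cutoffs in $g$ equal $1$, because $T|v|\ge1$ on the support of $a$. So $g=a(v)$ for these $x$, and we have the exact identity
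\[
Dh=-\frac LT\,h=-Q^-(h,g).
\]
Consequently $D\fa=Q(\fa,\fa)+E$, where
\begin{equation}\label{E:error}
-E=Q(h,h)+Q(g,g)+Q^+(h,g)+Q^+(g,h)-Q^-(g,h).
\end{equation}
Using $T|v|\ge1$ again, we have for $|\alpha|\le2$
\begin{equation}\label{E:pointwise}
|\partial_x^\alpha g|\lesssim a(v)\,\one_{\{|x\times v|\le C|v|\}}\one_{\{|x-tv|\le CT|v|\}},\qquad
|\partial_x^\alpha h|\lesssim\one_{\{|x|\le2\rho\}}\one_{\{|v|\le\rho\}}.
\end{equation}

\subsection{Size of the approximate solution}

\begin{lemma}\label{L:size}
We have $\|g(t)\|_H\lesssim\eps$ and, with base point $0$, $\|\fa\|_{Y([0,T])}\lesssim1$.
\end{lemma}

\begin{proof}
For fixed $v$, the $x$-support of $g$ lies in a cylinder of radius $O(1)$ and length $O(T|v|)$. By \eqref{E:r} and \eqref{E:pointwise},
\[
\|g(t)\|_H^2\lesssim\int a(v)^2\,|v|^2\,T|v|\,dv\lesssim\eps^4T\ln N=\eps^2.
\]
Since $Dg=0$, also $\|g\|_Y\lesssim\eps$. Finally, $\|h\|_Y=(2-e^{-L})\|h_0\|_H\lesssim1$.
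\end{proof}

\subsection{Bounds on the forcing terms}

\begin{lemma}\label{L:error}
For $0\le t\le T$ we have $\|E(t)\|_H\lesssim1$.
\end{lemma}

\begin{proof}
By conservation of energy, every term of \eqref{E:error} vanishes for $|v|>2N$. By \eqref{E:r} we may therefore replace the weight $\jb{v}^r$ by $\jb{v}$. We distribute $x$-derivatives by the Leibniz rule, and then use only \eqref{E:pointwise} and the following bounds on the areas of caps and bands, valid for $y\in\R^3$:
\begin{equation}\label{E:caps}
|\{e\in\Sp:|y\times e|\le C\}|\lesssim\jb{y}^{-2},\qquad|\{e\in\Sp:|y\cdot e|\le C\}|\lesssim\jb{y}^{-1}.
\end{equation}

\emph{The self-interactions.} If $F(v)$ and $G(v)$ are supported in $|v|\le A$, only $|u|\le2A$ contributes to $Q^\pm(F,G)$. Cauchy--Schwarz in $(u,\omega)$ and the orthogonality of the collision map give
\begin{equation}\label{E:crude}
\|Q^\pm(F,G)\|_{L^2_v}\lesssim A^{3/2}\|F\|_{L^2_v}\|G\|_{L^2_v}.
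\end{equation}
With $A=\rho$, this shows $\|Q(h,h)\|_H\lesssim1$. For $g$, the first bound in \eqref{E:caps}, with $y=x$ and $e=v/|v|$, yields
\[
\|\partial_x^\alpha g(t,x,\cdot)\|_{L^2_v}^2\lesssim\jb{x}^{-2}\int_{N^{5/6}}^\infty\frac{\lambda^2\,d\lambda}{\lambda^6}\lesssim\jb{x}^{-2}N^{-5/2}.
\]
Now apply \eqref{E:crude} with $A=N$ at each $x$. The weight costs a factor $N$, so
\[
\|Q(g,g)\|_H\lesssim N\cdot N^{3/2}\cdot N^{-5/2}\,\|\jb{x}^{-2}\|_{L^2(\R^3)}\lesssim1.
\]

\emph{The mixed terms.} Let $\one_A$ be the indicator function of $\{|v|\le A\}$. We have $|\partial_x^\alpha g|\lesssim N^{-5/2}\one_N$ and $|\partial_x^\alpha h|\lesssim\one_\rho$, and the mixed terms vanish for $|x|>2\rho$. In the coordinates \eqref{E:coords},
\[
Q^+(F,G)(v)=\int_{\Sp}\Big(\int_\R F(q\omega+z)\,dq\Big)\Big(\int_{\omega^\perp}G(p\omega+w)\,dw\Big)d\omega.
\]
Hence, by \eqref{E:caps},
\begin{align*}
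Q^+(\one_\rho,\one_N)(v)&\lesssim N^2\,|\{\omega:|v\times\omega|\le\rho\}|\lesssim N^2\jb{v}^{-2},\\
Q^+(\one_N,\one_\rho)(v)&\lesssim N\,|\{\omega:|v\cdot\omega|\le\rho\}|\lesssim N\jb{v}^{-1},
\end{align*}
while $Q^-(\one_N,\one_\rho)\lesssim1$. For $|v|\le2N$, all three are $O(N^2\jb{v}^{-2})$. The last three terms of \eqref{E:error} thus have $H$ norm at most a constant times
\[
N^{-5/2}\cdot N^2\,\|\jb{v}^{-1}\|_{L^2(|v|\le2N)}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Perturbation argument}

\begin{proof}[Proof of Theorem \ref{T:damping}]
By Lemma \ref{L:size}, there is $R>0$, independent of $\eps$ and $T$, with $\|\fa\|_{Y([0,T])}\le R/2$. The same bound holds on every subinterval, with its left end as base point. By \eqref{E:r}, there is a positive integer $m=m(\eps)$, \emph{independent of $T$}, such that $T/m\le(16BR)^{-2}$. Lemma \ref{L:error} gives $\|E\|_{L^1([0,T];H)}\lesssim T$, so for $T$ small in terms of $\eps$,
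\[
2^m\|E\|_{L^1([0,T];H)}\le R/2.
\]

Let $t_j=jT/m$. We show by induction on $j\le m$ that there is a nonnegative solution $f$ on $[0,t_j]$ with $f(0)=\fa(0)$ and
\begin{equation}\label{E:induction}
\sup_{0\le t\le t_j}\|f(t)-\fa(t)\|_H\le2^j\|E\|_{L^1([0,t_j];H)}.
\end{equation}
This is trivial for $j=0$. If it holds for some $j<m$, then $\|f(t_j)\|_H\le R$. Proposition \ref{P:local}(i) continues $f$ to $[t_j,t_{j+1}]$ as a nonnegative solution, and Proposition \ref{P:local}(ii) gives
\[
\|f-\fa\|_{Y([t_j,t_{j+1}])}\le2^{j+1}\|E\|_{L^1([0,t_j];H)}+2\|E\|_{L^1([t_j,t_{j+1}];H)}.
\]
This proves \eqref{E:induction} for $j+1$.

By \eqref{E:Y}, $Df=Q(f,f)\in L^2([0,T];H)$. Hence $f$ is a strong $H^{s,s}$ solution for every $0\le s\le1$. Combining \eqref{E:induction} with Lemma \ref{L:size} and $\|S(t)h_0-h_0\|_{2,1}\lesssim t$, we obtain
\[
\sup_{0\le t\le T}\|f(t)-e^{-Lt/T}h_0\|_{2,1}\lesssim\eps+2^{m(\eps)}T.
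\]
The left side is at most $\kappa$ if we first choose $\eps$ small and then take any sufficiently small $T$.
\end{proof}

To finish, let $0\le s\le1$, so that $\|\cdot\|_{s,s}\le\|\cdot\|_{2,1}$. We apply Theorem \ref{T:damping} with $\kappa=1/(2\ln M)$ and translate $[0,T]$ to $[t_0-T,t_0]$. Since every sufficiently small $T$ is allowed, we may let $T$ decrease to $0$ as $M\to\infty$.

\begin{corollary}[norm deflation]
Statement \textup{2b)} of Theorem \ref{T:main} holds.
\end{corollary}

\begin{proof}
Choose $h_0$ with $\|h_0\|_{s,s}=M^\delta/\ln M$, and take $L=\delta\ln M$ and $T_0=t_0-T$. The norm of the solution is within $\kappa$ of $M^\delta/\ln M$ at time $T_0$, and within $\kappa$ of $1/\ln M$ at time $t_0$.
\end{proof}

\begin{corollary}[failure of uniform continuity]
Statement \textup{2a)} of Theorem \ref{T:main} holds, and \eqref{E:boltz} is not locally well-posed in $H^{s,s}$.
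\end{corollary}

\begin{proof}
Choose $h_0$ with $\|h_0\|_{s,s}=1$. Let $f^M$ and $g^M$ be the solutions for $L=1$ and $L=0$, with a common $T$, and put $t_0^M=t_0-T$. At time $t_0^M$ both are within $\kappa$ of $h_0$, so their distance is at most $2\kappa=1/\ln M$. At time $t_0$ their distance is within $2\kappa$ of $1-e^{-1}$.

Both solutions stay in the ball of radius $2$. If property (a) of Definition \ref{D:wp} held, it would continue them past both ends of $[t_0^M,t_0]$, to an interval of fixed length centered at $t_0^M$. The continued solutions would violate (c).
\end{proof}

\begin{remark}
The proofs apply when $d\omega$ is replaced by $\beta(|\omega\cdot(v-u)|/|v-u|)\,d\omega$, where $\beta\ge0$ is bounded and has positive integral. All upper bounds were proved with absolute values inside the collision integral, and only the constant $4\pi$ in $Q^-$, and hence the normalization of $a$, changes. This includes the kernel that is constant in the $\sigma$-parametrization of collisions, for which $\beta(y)$ is a multiple of $y$.
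\end{remark}

\begin{remark}
Theorem \ref{T:damping} holds with $H^{k,1}$ in place of $H^{2,1}$ for any integer $k\ge2$, since \eqref{E:pointwise} holds for all $\alpha$. So no amount of spatial regularity compensates for the critical weight. On the other hand, our solutions use large velocities, and their mass and energy are not bounded uniformly in $M$. We therefore do not recover the supplementary remark in \cite{CH} on uniformly bounded moments, nor the Gaussian-weighted result of \cite{CGSZ}. Neither is part of Theorem \ref{T:main}.
\end{remark}

\end{document}
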